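\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathcal{T}}

\title{On the Muskat problem:\\ a short proof of global existence in 2D and 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Constantin, C\'ordoba, Gancedo,
Rodr\'iguez-Piazza and Strain that the stable Muskat problem has a unique global
solution in $H^l$ when the initial slope is below an explicit constant in the
Wiener algebra. The solution comes from one application of the contraction
principle, under a time independent bound for its Fourier transform. Neither a
local existence theory nor an energy estimate is needed, and the constant rises to
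$0.415$ in both 2D and 3D. As complements, we recover their solutions in the
critical space and their Lipschitz weak solutions.
\end{abstract}

\section{Introduction}

The Muskat problem \cite{Mu} describes two immiscible incompressible fluids moving
through a porous medium. With equal viscosities and normalized physical constants,
the density $\rho$, velocity $v$ and pressure $P$ obey
\[
\rho_t+\nabla\cdot(v\rho)=0,\qquad v+\nabla P=-\rho\,e_{d+1},\qquad \nabla\cdot v=0
\]
in $\R^{d+1}$. Here $d=2$ is the 3D problem and $d=1$ the 2D problem. Suppose that
$\rho=\rho^1$ above a graph $x_{d+1}=f(x,t)$ and $\rho=\rho^2>\rho^1$ below it.
After rescaling time so that $\rho^2-\rho^1=2$, the graph evolves by the contour
equation (see \cite{CG})
\begin{equation}\label{ec}
f_t=Q(f):=c_d\,PV\!\int_{\R^d}
\frac{(\nabla f(x)-\nabla f(x-y))\cdot y}{[\,|y|^2+(f(x)-f(x-y))^2]^{(d+1)/2}}\,dy,
\qquad f(\cdot,0)=f_0,
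\end{equation}
with $c_1=1/\pi$ and $c_2=1/(2\pi)$. Its linear part is $f_t=-\Lambda f$, where
$\Lambda$ has symbol $|\xi|$. We normalize the Fourier transform by
$f(x)=\int e^{ix\cdot\xi}\hat f(\xi)\,d\xi$, so that products become convolutions,
and we write
\[
\|f\|_s=\int_{\R^d}|\xi|^s|\hat f(\xi)|\,d\xi .
\]

Large graphs can turn over in finite time \cite{CCFGL}, so global results need a
restriction on the data. Constantin, C\'ordoba, Gancedo and Strain \cite{CCGS}
found an explicit one in 2D, in terms of $\|f_0\|_1$. With Rodr\'iguez-Piazza they
then treated the 3D problem \cite{CCGRS}. The main theorem there, Theorem 3.1, gives
a unique global solution in $H^l(\R^2)$, $l\ge3$, when $\|f_0\|_1$ is below a
constant close to $0.2487$. Its proof combines differential inequalities for
$\|f\|_1$ and $\|f\|_{1+\delta}$ with the local theory and the Sobolev energy
estimates of \cite{CG}. Gancedo, Garc\'ia-Ju\'arez, Patel and Strain \cite{GGPS}
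raised the constant to $0.3626$ and allowed a viscosity jump, again by a priori
estimates and regularization. Cameron \cite{Cam} obtained global classical solutions
under the weaker condition $\|\nabla f_0\|_{L^\infty}<1/\sqrt5$, using moduli of
continuity and the continuation criterion of \cite{CG}. Fixed point proofs are
known for data below an unspecified small constant. They are due to Beck, Sosoe and
Wong \cite{BSW} in 2D and to H.~Q. Nguyen \cite{Ng} in Besov spaces.

Our aim is to obtain the whole theorem of \cite{CCGRS} from a fixed point argument.
Two observations make this possible. First, in divergence form the symbol of the
term of degree $m$ is computed from one value of a symmetric unimodal probability
density. This bounds it by $2/m$, where the bound in \cite{CCGRS} is $2$ in 2D and
grows with $m$ in 3D. Second, $|\xi||\hat f(\xi,t)|$ stays below a function $G(\xi)$
which is a convolution power series in the data. Polynomial weights do not change
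the radius of convergence of this series, so all Sobolev regularity is propagated
with no further work on the equation.

The closest earlier argument is that of \cite{BSW}, which follows Duchon and Robert
\cite{DR}. The idea of dominating the Fourier transform by a time independent
measure is theirs. Fourier majorants are also familiar for the Navier--Stokes
equations \cite{LJS,LR}, and the series for $G$ is an instance of Cauchy's method of
majorants. The Taylor expansion and the passage to full lines in polar coordinates
come from \cite{CCGS,CCGRS}. The fact about unimodal densities, which we reprove, is
Wintner's \cite{Wi}. Our use of H\"older's inequality in the angle, applied to the
older bound, would give the constant of \cite{GGPS}, and we claim no novelty for
that step. The bound $2/m$ appears to be new.

Section \ref{s:main} contains the main theorem and its complete proof. The other
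two sections are complements and play no role in that proof. Section \ref{s:crit}
deduces the result in the critical space \cite[Theorem 6.1]{CCGRS}. Section
\ref{s:lip} constructs the weak solutions of \cite[Theorem 5.1]{CCGRS} by a separate
elementary argument.

\section{A global existence result for data less than $0.415$}\label{s:main}

This section proves the following theorem. Solutions are real valued, and the time
derivative in \eqref{ec} may be taken in the sense of distributions. The solution
we construct satisfies \eqref{ec} at every point.

\begin{thm}\label{main}
Let $d\in\{1,2\}$, $l>1+d/2$ and $f_0\in H^l(\R^d)$, with
\[
\|f_0\|_1<k_*:=\sqrt3-\log(2+\sqrt3)=0.41509\ldots
\]
Then for every $T>0$ problem \eqref{ec} has exactly one solution in
$C([0,T];H^l(\R^d))$.
\end{thm}

\begin{rem}
Theorem 3.1 of \cite{CCGRS} assumes $d=2$, $l\ge3$ and $\|f_0\|_1<k_0$, where
\[
\pi\sum_{n\ge1}(2n+1)^{1+\delta}\frac{(2n+1)!}{(2^nn!)^2}\,k_0^{2n}\le1
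\]
for some $0<\delta<1$. The term $n=1$ alone forces $k_0^2\le 2/(9\pi)$, so
$k_0<0.27$. The 2D version \cite[Remark 3.3]{CCGRS} assumes $l\ge2$ and
$\|f_0\|_1<c_0$ with $2\sum_{n\ge1}(2n+1)^{1+\delta}c_0^{2n}\le1$, which forces
$c_0\le6^{-1/2}<0.41$. Theorem \ref{main} therefore contains both statements.
\end{rem}

\subsection{The equation in Fourier variables}

Throughout, $m$ runs over the odd integers $3,5,7,\dots$ Let
\[
F(z)=\int_0^z(1+s^2)^{-(d+1)/2}\,ds=z+\sum_m b_mz^m,
\]
the series being valid for $|z|<1$. For $d=1$ we have $F=\arctan$, $|b_m|=1/m$ and
$S^0=\{\pm1\}$. For $d=2$ we have $F(z)=z/\sqrt{1+z^2}$,
$|b_m|=\frac{(m-2)!!}{(m-1)!!}$ and
$\int_{S^1}|u_1|^mdu=4\frac{(m-1)!!}{m!!}$. In both cases
\begin{equation}\label{wallis}
\pi c_d\,|b_m|\int_{S^{d-1}}|u_1|^m\,du=\frac2m .
\end{equation}

For $u\in S^{d-1}$ and $r\ne0$ put
\[
z=z(x,r,u)=\frac{f(x)-f(x-ru)}{r}.
\]
Let $Q_\ep(f)$ be the integral in \eqref{ec} restricted to $\ep<|y|<1/\ep$. In
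polar coordinates,
\begin{equation}\label{div}
Q_\ep(f)=c_d\int_{S^{d-1}}\int_\ep^{1/\ep}u\cdot\nabla_xF(z)\,dr\,du
=-\Lambda_\ep f+\nabla\cdot V_\ep(f),
\end{equation}
where
\[
\Lambda_\ep f=c_d\!\int_{\ep<|y|<1/\ep}\!\frac{y\cdot\nabla f(x-y)}{|y|^{d+1}}\,dy,
\qquad
V_\ep(f)=c_d\!\int_{S^{d-1}}\int_\ep^{1/\ep}\!u\,(F(z)-z)\,dr\,du .
\]
Suppose that $\|f\|_0+\|f\|_1<\infty$. The multipliers of the truncated Riesz
transforms are uniformly bounded and tend pointwise to $-i\xi_j/|\xi|$
\cite[Chapters II and III]{St}. Hence $\Lambda_\ep f\to\Lambda f$ uniformly. Since
$|z|\le C\min(1,1/r)$, the integral $V_\ep(f)$ converges uniformly to the
corresponding integral $V(f)$ over $0<r<\infty$. So, as distributions,
\[
Q(f)=-\Lambda f+\nabla\cdot V(f).
\]
If $\nabla f$ is H\"older continuous of order $\gamma$, then
$\nabla_x(F(z)-z)=O(\min(r^{\gamma-1},r^{-3}))$, and the principal value even
converges uniformly. All of this applies to $f\in H^l$, for which
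$\|f\|_0+\|f\|_1\le C\|f\|_{H^l}$.

The only cancellation we need is in the next lemma.

\begin{lemma}\label{line}
For real $\lambda_1,\dots,\lambda_m$ with sum $\lambda$, let
\[
J(\lambda_1,\dots,\lambda_m)=i\lambda\int_\R\prod_{j=1}^m\frac{1-e^{-ir\lambda_j}}{r}\,dr .
\]
Then $J$ is real and even, and $|J|\le2\pi|\lambda_1\cdots\lambda_m|$.
\end{lemma}

\begin{proof}
We may assume that no $\lambda_j$ vanishes. Let $q$ be the convolution of the
uniform probability densities on the intervals $[-|\lambda_j|/2,|\lambda_j|/2]$.
It is continuous, and Fourier inversion gives
\[
J=i^{m+1}\lambda\,\lambda_1\cdots\lambda_m\int_\R e^{-ir\lambda/2}
\prod_{j=1}^m\frac{\sin(r\lambda_j/2)}{r\lambda_j/2}\,dr
=2\pi\,i^{m+1}\lambda_1\cdots\lambda_m\;\lambda\,q(\lambda/2).
\]
If a bounded function $p$ is even and nonincreasing on $[0,\infty)$, then so is
$s\mapsto\int_{s-h}^{s+h}p$ for $h>0$, because its derivative $p(s+h)-p(s-h)$ is
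nonpositive for $s>0$. By induction $q$ is even and nonincreasing on $[0,\infty)$.
Therefore
\[
|\lambda|\,q(\lambda/2)\le\int_{-|\lambda|/2}^{|\lambda|/2}q(s)\,ds\le1 .
\]
As $m+1$ is even, the formula for $J$ gives all three claims.
\end{proof}

\begin{lemma}\label{symbol}
There are real even functions $\sigma_m$ on $(\R^d)^m$ with $|\sigma_m|\le2/m$ such
that the following holds. If $\|f\|_0<\infty$, $\|f\|_1<1$ and $g=|\xi|\hat f$, then
$\widehat{Q(f)}=-g+N(g)$, where
\[
N(g)(\xi)=\sum_m\int_{\xi_1+\dots+\xi_m=\xi}
\sigma_m(\xi_1,\dots,\xi_m)\,g(\xi_1)\cdots g(\xi_m)\,d\xi_1\cdots d\xi_{m-1}.
\]
\end{lemma}

\begin{proof}
We have $|z|\le\|f\|_1<1$, and $uz^m$ is invariant under $(r,u)\mapsto(-r,-u)$.
Thus
\[
V(f)=\frac{c_d}2\sum_mb_m\int_{S^{d-1}}\int_\R u\,z^m\,dr\,du .
\]
The Fourier transform of $z$ in $x$ is $r^{-1}(1-e^{-ir\,u\cdot\xi})\hat f(\xi)$.
Its $L^1$ norm is at most $\min(\|f\|_1,2\|f\|_0/|r|)$. The $m$-th powers of this
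bound are integrable in $r$ with summable integrals, so Fubini's theorem applies
after we write $\widehat{z^m}$ as a convolution. It yields
$i\xi\cdot\widehat{V(f)}=N(g)$ with
\[
\sigma_m=\frac{c_d\,b_m}{2|\xi_1|\cdots|\xi_m|}\int_{S^{d-1}}
J(u\cdot\xi_1,\dots,u\cdot\xi_m)\,du .
\]
By Lemma \ref{line}, H\"older's inequality and \eqref{wallis},
\[
|\sigma_m|\le\pi c_d|b_m|\int_{S^{d-1}}\prod_{j=1}^m\frac{|u\cdot\xi_j|}{|\xi_j|}\,du
\le\pi c_d|b_m|\int_{S^{d-1}}|u_1|^m\,du=\frac2m. \qedhere
\]
\end{proof}

Define
\[
\Phi(M)=\sum_m\frac2mM^m=\log\frac{1+M}{1-M}-2M,\qquad
\Phi_*(G)=\sum_m\frac2m\,G^{*m},
\]
where $G^{*m}$ is the $m$-fold convolution. Lemma \ref{symbol} shows that
\begin{equation}\label{dom}
|N(g)|\le\Phi_*(G)\qquad\text{whenever }|g|\le G .
\end{equation}
Changing one factor at a time in each product, we also get
\begin{equation}\label{lip}
\|N(g)-N(h)\|_{L^1}\le\Phi'(M)\|g-h\|_{L^1}
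\qquad\text{if }\|g\|_{L^1},\|h\|_{L^1}\le M<1 .
\end{equation}
Now $\Phi'(M)=2M^2/(1-M^2)$ is less than $1$ for $M<M_*:=1/\sqrt3$. The constant
in the theorem is $k_*=M_*-\Phi(M_*)$.

\subsection{A stationary majorant}

\begin{lemma}\label{major}
Let $a\ge0$ satisfy $\|a\|_{L^1}<k_*$. There is a function $G\ge0$ with
\[
G=a+\Phi_*(G),\qquad \|G\|_{L^1}\le\frac{M_*}{k_*}\|a\|_{L^1}<M_* .
\]
Moreover, if $w=(1+|\xi|)^{l-1}$ with $l\ge1$ and $wa\in L^2$, then $wG\in L^2$.
\end{lemma}

\begin{proof}
Define power series in $k$ by $\Psi_0=0$ and $\Psi_{j+1}(k)=k+\Phi(\Psi_j(k))$. By
induction their coefficients are nonnegative and nondecreasing in $j$, and
$\Psi_j(k_*)\le M_*$, since $k_*+\Phi(M_*)=M_*$. The coefficients therefore converge
to those of a series $\Psi(k)=\sum_{n\ge1}\psi_nk^n$ with
\[
\Psi=k+\Phi(\Psi),\qquad\sum_{n\ge1}\psi_nk_*^n\le M_* .
\]
Set $G=\sum_n\psi_na^{*n}$. All terms are nonnegative, so they can be rearranged to
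give $G=a+\Phi_*(G)$ and
$\|G\|_{L^1}=\Psi(\|a\|_{L^1})\le M_*\|a\|_{L^1}/k_*$.

Finally, $w(\xi_1+\dots+\xi_n)\le n^{l-1}\sum_jw(\xi_j)$, so Young's inequality gives
\[
\|wG\|_{L^2}\le\|wa\|_{L^2}\sum_{n\ge1}n^l\psi_n\|a\|_{L^1}^{n-1}.
\]
The series converges because $\psi_n\le M_*k_*^{-n}$ and $\|a\|_{L^1}<k_*$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s:proof}

Let $g_0=|\xi|\hat f_0$. Take $G$ from Lemma \ref{major} with $a=|g_0|$, and put
$M=M_*\|f_0\|_1/k_*$, so that $\|G\|_{L^1}\le M<M_*$. As long as $\|f\|_1<1$,
Lemma \ref{symbol} turns \eqref{ec} into
\begin{equation}\label{ode}
\partial_t\hat f=-|\xi|\hat f+N(g),\qquad g=|\xi|\hat f .
\end{equation}
Integrating in $t$ for almost every $\xi$, this is equivalent to
\begin{equation}\label{duh}
\hat f(t)=e^{-t|\xi|}\hat f_0+\int_0^te^{-(t-s)|\xi|}N(g(s))\,ds .
\end{equation}
Multiplying by $|\xi|$ gives the fixed point equation
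\[
g=\T g,\qquad
\T g(t):=e^{-t|\xi|}g_0+\int_0^t|\xi|e^{-(t-s)|\xi|}N(g(s))\,ds .
\]
The kernel $|\xi|e^{-(t-s)|\xi|}\mathbf 1_{s<t}$ has integral at most $1$ in $s$,
and also in $t$. Integrating in $s$ and using \eqref{dom}, we find
\begin{equation}\label{inv}
|g|\le G\quad\Longrightarrow\quad|\T g|\le a+\Phi_*(G)=G .
\end{equation}
Integrating in $t$ and using \eqref{lip}, we find, with
$X_T=L^1(\R^d\times(0,T))$,
\begin{equation}\label{con}
\|\T g-\T h\|_{X_T}\le\Phi'(M')\|g-h\|_{X_T}
\end{equation}
whenever $\|g(t)\|_{L^1},\|h(t)\|_{L^1}\le M'<1$ for almost every $t\in(0,T)$.

\medskip\noindent\emph{Existence.}
The functions with $|g(\xi,t)|\le G(\xi)$ and $g(-\xi,t)=\overline{g(\xi,t)}$ form a
nonempty closed subset of $X_T$. By \eqref{inv}, and because the $\sigma_m$ are real
and even, $\T$ maps this set into itself. By \eqref{con} with $M'=M$ it is a
contraction there. Let $g$ be the fixed point and define $f$ by \eqref{duh}. Then
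$f$ is real and $|\xi|\hat f=g$. For almost every $\xi$ the function
$\hat f(\xi,\cdot)$ is continuous and satisfies
\[
|\hat f|\le|\hat f_0|+TG,\qquad|\xi||\hat f|\le G\qquad\text{on }[0,T].
\]
Hence $(1+|\xi|)^l|\hat f|\le w\,(|\hat f_0|+(T+1)G)$, which is in $L^2$ by Lemma
\ref{major}. Dominated convergence gives $f\in C([0,T];H^l)$. The right side of
\eqref{ode} is then continuous in time with values in $L^1$, by \eqref{lip}. So
$f_t$ is continuous and \eqref{ec} holds pointwise.

\medskip\noindent\emph{Uniqueness.}
Let $\tilde f\in C([0,T];H^l)$ be any solution with data $f_0$, and fix
$M'\in(M,M_*)$. The function $\|\tilde f\|_1(t)$ is continuous and starts below
$M'$. Let $[0,\tau]\subset[0,T]$ be the largest interval on which it is at most
$M'$. On this interval $\tilde g=|\xi|\hat{\tilde f}$ satisfies
$\tilde g=\T\tilde g$. Since $\Phi'(M')<1$, estimate \eqref{con} in $X_\tau$ gives
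$\tilde g=g$. Thus $\tilde f=f$ on $[0,\tau]$. In particular
$\|\tilde f\|_1(\tau)\le M<M'$, and so $\tau=T$. \qed

\section{Global existence in the critical space}\label{s:crit}

The same construction works with no regularity beyond $\|f_0\|_1<\infty$, a norm
which is invariant under the scaling of \eqref{ec}.

\begin{thm}
Let $f_0\in L^2(\R^d)$ and $\|f_0\|_1<k_*$. Then \eqref{ec} has a global solution
with
\[
\|f\|_{L^2}(t)\le\|f_0\|_{L^2},\qquad
\|f\|_1(t)+\mu\int_0^t\|f\|_2(s)\,ds\le\|f_0\|_1,
\]
where $\mu>0$ depends only on $\|f_0\|_1$. It satisfies $\|f_t\|_0\le2\|f\|_1$ and
$\|f_t\|_1\le2\|f\|_2$. For each $T$ it is the only solution in
$L^\infty([0,T];L^2)$ with $\operatorname{ess\,sup}_t\|f\|_1(t)<1/\sqrt3$.
\end{thm}

\begin{proof}
The hypotheses give $\hat f_0\in L^1$. Section \ref{s:proof} therefore produces a
solution with $\hat f,g\in C([0,T];L^1)$ and $|g|\le G$. Any solution in the stated
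class has $\|f\|_0$ bounded, so it satisfies $g=\T g$, and \eqref{con} gives
uniqueness.

Let $\mu=1-\Phi'(M)$ and $w_R=\min(|\xi|,R)$. This weight is subadditive, so
$\int w_R|N(g)|\le\Phi'(M)\int w_R|g|$. By \eqref{ode} we have
$\partial_t|\hat f|\le-|g|+|N(g)|$, whence
\[
\int w_R|\hat f(t)|\,d\xi+\mu\int_0^t\!\!\int w_R|g|\,d\xi\,ds\le\|f_0\|_1 .
\]
Letting $R\to\infty$ gives the second inequality of the theorem. In particular
$\nabla f$ is Lipschitz for almost every $t$, so the principal value in \eqref{ec}
exists pointwise at those times. The bounds on $f_t$ follow from \eqref{ode},
because $\int|\xi|^s|N(g)|\le\Phi'(M)\int|\xi|^s|g|$ for $s=0,1$.

For the $L^2$ bound, suppose first that $f_0\in H^l$. Then $|\hat f_t|\le2G\in L^2$.
Also $\|z\|_{L^2_x}\le C\min(1,1/r)$, so $\Lambda_\ep f$ and $V_\ep(f)$ converge in
$L^2$. By \eqref{div},
\[
\frac12\frac d{dt}\|f\|_{L^2}^2=-c_d\lim_{\ep\to0}\int_{S^{d-1}}\int_\ep^{1/\ep}
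\!\!\int_{\R^d}u\cdot\nabla f\;F(z)\,dx\,dr\,du .
\]
The definition of $z$ gives
\begin{equation}\label{id}
u\cdot\nabla f(x)=z+r\,\partial_rz+r\,u\cdot\nabla_xz .
\end{equation}
With $H(z)=\int_0^zF$, the integrand is therefore
\[
zF(z)-H(z)+\partial_r\big(rH(z)\big)+r\,u\cdot\nabla_xH(z).
\]
The last two terms contribute nothing in the limit, since $0\le H(z)\le z^2/2$. As
$F$ is increasing, $zF(z)-H(z)\ge0$, and $\|f\|_{L^2}$ is nonincreasing. This is the
$L^2$ identity of \cite[Section 2]{CCGRS}.

In general, let $f^n$ be the solution whose data has Fourier transform
$\mathbf 1_{|\xi|<n}\hat f_0$. The proof of \eqref{con} gives
$\mu\|g^n-g\|_{X_T}\le T\|g_0^n-g_0\|_{L^1}\to0$. By \eqref{duh} and \eqref{lip},
$\hat f^n(t)\to\hat f(t)$ in $L^1$ for every $t$. Fatou's lemma finishes the proof.
\end{proof}

\section{Weak solutions for slopes up to $1/\sqrt5$}\label{s:lip}

Here $d=2$. Following \cite{CCGRS}, a bounded function $f$ which is uniformly
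Lipschitz in $x$ is a weak solution if, for all
$\eta\in C_c^\infty(\R^2\times[0,\infty))$,
\begin{equation}\label{weak}
\iint\eta_tf\,dx\,dt+\int\eta(x,0)f_0\,dx
=\iint\big(f\Lambda\eta+\nabla\eta\cdot V(f)\big)\,dx\,dt .
\end{equation}
We have moved the linear part of the principal value onto $\eta$.

\begin{thm}
Let $f_0$ be bounded, with $K=\|\nabla f_0\|_{L^\infty}\le1/\sqrt5$. There is a weak
solution $f\in C(\R^2\times[0,\infty))$ with $|f|\le\|f_0\|_{L^\infty}$ and
$|\nabla f|\le K$.
\end{thm}

The sign condition used below was found in \cite{CCGRS} for $K<1/3$. The value
$1/\sqrt5$ and the link with comparison are Cameron's \cite{Cam}. We use them in a
monotone scheme of the kind studied by Crandall and Lions \cite{CL}.

\begin{proof}
Let $\Gamma(p,z)=(p-z)F'(z)$. By \eqref{div} and \eqref{id},
\begin{equation}\label{tilde}
\begin{split}
\widetilde Q_\ep(f)&:=\frac1{2\pi}\int_{S^1}\int_\ep^{1/\ep}
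\Gamma(u\cdot\nabla f(x),z)\,\frac{dr}r\,du\\
&\phantom{:}=Q_\ep(f)+\frac1{2\pi}\int_{S^1}\big[F(z)\big]_{r=\ep}^{r=1/\ep}\,du .
\end{split}
\end{equation}

\emph{Step 1: solving $f_t=\widetilde Q_\ep(f)$.} Define $\widetilde Q_\ep^\theta$
by replacing $u\cdot\nabla f(x)$ with $p=(f(x+\theta u)-f(x))/\theta$. For
$|p|,|z|\le K$ we have $\partial_p\Gamma>0$ and
\[
\partial_z\Gamma=-(1+z^2)^{-5/2}(1-2z^2+3pz)\le0 .
\]
If $f\le h$ are both $K$-Lipschitz, passing from $f$ to $h$ lowers $p$ by at most
$(h-f)(x)/\theta$ and raises $z$ by at most $(h-f)(x)/r$. Hence
\[
\widetilde Q_\ep^\theta(h)-\widetilde Q_\ep^\theta(f)\ge-C_{\ep,\theta}\,(h-f).
\]
For $0<\tau\le\min(\theta,1/C_{\ep,\theta})$, the map
$Sf=f+\tau\widetilde Q^\theta_\ep(f)$ thus preserves order among $K$-Lipschitz
functions. It commutes with translations and with adding constants, and $S0=0$. So
it preserves the inequalities $|f|\le\|f_0\|_{L^\infty}$ and
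$f(\cdot+y)\le f+K|y|$, and it can be iterated. Moreover $|Sf-f|\le C_\ep\tau$.

Interpolate the values $S^nf_0$ at times $n\tau$ linearly, and let $\theta\to0$. By
the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly to some
$f^\ep$ with the same bounds. Along it, $z$ converges locally uniformly and $p$
converges weak-$*$ to $u\cdot\nabla f^\ep$. Since $\Gamma$ is affine in $p$, we get
$f^\ep_t=\widetilde Q_\ep(f^\ep)$ with $f^\ep(\cdot,0)=f_0$.

\emph{Step 2: the limit $\ep\to0$.} Test \eqref{tilde} against
$\eta\in C_c^\infty(\R^2)$. At $r=1/\ep$ we have $|z|\le2\ep\|f_0\|_{L^\infty}$. At
$r=\ep$ the substitution $(x,u)\mapsto(x-\ep u,-u)$ reverses the sign of $z$, so
$\eta(x)$ may be replaced by $\frac12(\eta(x)-\eta(x-\ep u))$. Both boundary terms
are therefore $O(\ep)$, and
\begin{equation}\label{approx}
\frac d{dt}\int\eta f^\ep\,dx
=-\int\big(f^\ep\Lambda_\ep\eta+\nabla\eta\cdot V_\ep(f^\ep)\big)\,dx+O(\ep).
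\end{equation}
Here $\Lambda_\ep\eta\to\Lambda\eta$ in $L^1$. To see this, apply \eqref{tilde} to
$\eta$ with $F(z)$ replaced by $z$, and use $\int_{S^1}u\,du=0$ together with
$\|u\cdot\nabla\eta-z\|_{L^1}\le Cr$ and $\|z\|_{L^1}\le C/r$.

The right side of \eqref{approx} is thus bounded uniformly in $\ep$. Taking for
$\eta$ the translates of a mollifier of width $\delta$, we see that $f^\ep$ lies
within $K\delta$ of a function which is Lipschitz in $t$ uniformly in $\ep$. The
family $f^\ep$ is therefore equicontinuous, and a subsequence converges locally
uniformly to some $f$. Since $|F(z)-z|\le C\min(1,r^{-3})$, dominated convergence
gives $V_\ep(f^\ep)\to V(f)$ pointwise and boundedly. Passing to the limit in
\eqref{approx}, now with $\eta$ depending on time, gives \eqref{weak}.
\end{proof}

\end{document}
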